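\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dynfo}{\textsf{DynFO}}
\newcommand{\dynqf}{\textsf{DynQF}}
\newcommand{\dynprop}{\textsf{DynPROP}}
\newcommand{\dynsucc}{\textsf{DynPROP(Succ)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\Mk}{\mathsf{Mk}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\OK}{\mathsf{OK}}

\title{Dynamic Complexity of Deterministic Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every deterministic context-free language can be maintained in \dynqf, that is, by quantifier-free updates with auxiliary functions. This answers a question of Gelade, Marquardt, and Schwentick (TOCL 2012). The construction also gives a constant-time parallel algorithm with $O(n^{2+\gamma})$ work per update, for every $\gamma>0$. The previous bound was $O(n^{3+\gamma})$; it used concurrent writes and was proved for automata without $\eps$-moves.

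We then ask which functions are needed. The built-in successor and predecessor suffice for all Dyck languages, which settles a second question of the same authors. In contrast, some deterministic context-free language cannot be maintained with unary functions, whatever the initialization and the arity of the auxiliary relations.
\end{abstract}

\section{Introduction}\label{sec:intro}

The deterministic context-free languages are the languages of deterministic pushdown automata, and they underlie LR parsing. Membership can be decided in linear time, but the computation is very sensitive to edits. One changed letter can shift the stack against the remaining input, so that every later letter meets a different stack symbol.

Dynamic complexity, which goes back to Dong, Su, and Topor~\cite{dst} and to Patnaik and Immerman~\cite{pi}, measures the effort of reacting to such an edit by the logic that is needed to update the stored data. The class \dynfo\ allows first-order update formulas. Hesse~\cite{hesse} introduced two quantifier-free fragments: a \dynprop\ program stores only relations, and a \dynqf\ program may also store functions. Thus, in \dynqf, each new table entry must be found by following a constant number of pointers in the old tables.

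Gelade, Marquardt, and Schwentick~\cite{gms} showed that \dynprop\ maintains exactly the regular languages and that all context-free languages are in \dynfo. They placed the Dyck languages $D_m$ in \dynqf. They also placed $D_1$ in \dynsucc, where the only functions are the built-in successor, predecessor, and minimum. Their article closes with the following questions.
\begin{enumerate}
\item Does \dynqf\ contain a whole subclass of the context-free languages, such as the deterministic or the unambiguous ones?
\item Is $D_2$ outside \dynsucc?
\item Can one prove lower bounds for \dynqf, for instance for a context-free language?
\end{enumerate}

We answer the first question positively for the deterministic languages (Theorem~\ref{thm:main}), and we turn the program into a constant-time parallel algorithm with $O(n^{2+\gamma})$ work (Theorem~\ref{thm:work}). The answer to the second question is no: every $D_m$ is in \dynsucc\ (Theorem~\ref{thm:dyck}). For the third question we obtain a partial result, a context-free lower bound against all programs whose functions are unary (Theorem~\ref{thm:lower}). The unambiguous languages and the unrestricted third question remain open.

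Our starting point is the way in which Freydenberger and Thompson~\cite{ft} maintain core spanners. They store, for every pair of disjoint intervals, whether the two intervals carry the same word. An update affects at most one interval of a pair. They cut that interval at the updated position, guess the corresponding cut in the other interval with an existential quantifier, and look up the resulting pairs of pieces.

We replace equality by a different interaction between two intervals: the first builds a stack, and the second consumes it. For a deterministic automaton, the corresponding cut is the point at which one of the two runs out. This point can be stored as the \emph{value} of the table, so it need not be guessed. For the Dyck languages we avoid storing the cut as well, by describing it in terms of positions that the update formula can already see.

\paragraph{Related work}
Relations on pairs of intervals already occur in the programs of~\cite{gms} for context-free and Dyck languages, and their Dyck program uses functions to locate matching brackets. Naming a piece of a stack by the two ends of the computation that builds it is a standard device in static parallel recognition; see Klein and Reif~\cite{kr} and Dymond and Ruzzo~\cite{dr}. Those algorithms take logarithmic time.

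Schmidt, Schwentick, Tantau, Vortmeier, and Zeume~\cite{sstvz} began to study the work of dynamic programs. They observed that the program of~\cite{gms} for context-free languages takes $O(n^7)$ work. The closest result to ours is due to Schmidt, Schwentick, and Todtenhoefer~\cite[Theorem~4.2]{sst}. They tabulate the behavior of a deterministic pushdown automaton without $\eps$-moves and obtain constant time and $O(n^{3+\gamma})$ work on a concurrent-write PRAM. For visibly pushdown languages they obtain $O(n^{2+\gamma})$. Theorem~\ref{thm:work} reaches the latter bound for all deterministic context-free languages, without concurrent writes. It borrows the constant-depth hierarchy of intervals from~\cite{sstvz,sst}. For Dyck languages, Albert~\cite{albert} achieves $O(n^\gamma)$ work with concurrent writes.

Lower bounds in the presence of unary functions were known for graph queries. They cover bounded-depth alternating reachability with the built-in successor~\cite{gms}, reachability with unary relations~\cite{zs}, and $(k+2)$-clique with $k$-ary relations~\cite{zeume}. Our lower bound uses the Ramsey argument of Chandra, Furst, and Lipton~\cite{cfl} from multiparty communication complexity.

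\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the automata and the dynamic setting. Section~\ref{sec:main} proves the main result and the work bound. Section~\ref{sec:fun} treats programs with restricted functions, and Section~\ref{sec:conc} lists what remains open. Two technical proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $[n]:=\{1,\dots,n\}$. Intervals such as $[i,j]$ and $(i,j]$ consist of integers. We fix a finite alphabet $\Sigma$ and write $\eps$ for the empty word. Stacks are written from bottom to top.

\subsection{Pushdown Automata}

A language is \emph{deterministic context-free} if it is accepted by final state by a deterministic pushdown automaton, which may have $\eps$-moves. We use a normal form in which each input position pops some symbols and then pushes exactly one.

\begin{definition}
A \emph{scanning automaton} consists of disjoint finite sets $Q$ of states and $\Gamma$ of labels, a function $\delta\colon Q\times\Gamma\to Q\cup\Gamma$, a state $s_a$ for each $a\in\Sigma\cup\{\eps,\$\}$, a label $X_0$, and a set $F\subseteq Q$. There is a \emph{blank} label $\square$ with $\delta(s_\eps,X)=\square$ for all $X$, and $\delta(q,\square)=q$ for all $q\neq s_\eps$.

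A \emph{scan} from state $q$ inspects the top label $X$ of a stack. If $\delta(q,X)$ is a label, the scan pushes that label and ends. If $\delta(q,X)$ is a state, the scan pops $X$ and continues from that state. If the stack becomes empty, the scan \emph{underflows} in its current state.

The automaton \emph{recognizes} $L$ if the following holds for all $a_1,\dots,a_t\in\Sigma\cup\{\eps\}$, $t\ge0$. Starting with the stack $X_0$, the successive scans from $s_{a_1},\dots,s_{a_t}$ do not underflow. A further scan from $s_\$$ underflows, and it does so in a state of $F$ if and only if $a_1\cdots a_t\in L$.
\end{definition}

\subsection{Dynamic Complexity}\label{sec:dyn}

We follow~\cite{gms}. A \emph{word-structure} has domain $[n]$, the order $<$, and a unary relation for each letter. Each element carries at most one letter, and the represented word is the concatenation of these letters. Initially no element carries a letter. An update $\mathsf{ins}_a(v)$ writes $a$ at $v$, and $\mathsf{reset}(v)$ writes $\eps$ at $v$.

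A \emph{dynamic program} has finitely many auxiliary relations and functions. For each kind of update, it has an update formula for each relation and an update term for each function. These are evaluated in the state before the update, with $v$ as a parameter. Terms are built from variables, function symbols, and the construct $\mathsf{ite}(\varphi,t_1,t_2)$, which equals $t_1$ if the quantifier-free formula $\varphi$ holds and $t_2$ otherwise. The program \emph{maintains} $L$ if, after every update, a designated $0$-ary relation $\mathsf{ACC}$ says whether the word is in $L$.

The class \dynqf\ requires all update formulas to be quantifier-free. There is no precomputation: relations start empty, and functions start as the projection to the first argument. In \dynsucc, the formulas are also quantifier-free, and the only functions are the constant $\mathsf{min}=1$ and the fixed functions $\mathsf{succ}(v)=\min(v+1,n)$ and $\mathsf{pre}(v)=\max(v-1,1)$.

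We use three conventions.

\emph{Tags.} An argument may carry a tag from a fixed finite set. This is implemented with one copy of the symbol for each choice of tags. If the value of a function carries a tag, the tag is stored in additional relations. Computing with tags amounts to a finite case distinction.

\emph{Positions.} Let $N:=2n+1$. We work with the positions $0,\dots,N$. Here $w(2v)$ is the letter of element $v$, or $\eps$ if it has none, and $w(k)=\eps$ for odd $k$. A position is represented by an element $v$ with a tag that selects $2v-1$, $2v$, $0$, or $N$. Positions can then be compared without quantifiers. An update at $v$ changes position $u=2v$, and both $u$ and $u-1$ are available without a predecessor function. Primed symbols refer to the situation after the update.

\emph{Initial values.} We may prescribe initial values by quantifier-free formulas and terms. As in~\cite{gms}, a flag records whether an update has taken place. While it is false, the program uses these definitions in place of the stored values.

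\section{Deterministic Context-Free Languages are in \dynqf}\label{sec:main}

We first define a table on pairs of intervals and show how to update it. We then express the update in \dynqf, and finally reduce the number of entries that have to be stored.

\begin{lemma}\label{lem:normal}
Every deterministic context-free language is recognized by a scanning automaton.
\end{lemma}

The proof is a routine normalization and is given in the appendix. A label holds the word that is pushed for one letter, together with the number of symbols that have been used up in the label below it.

Fix a scanning automaton for $L$. A \emph{cell} is a pair $x=(i,X)$ of a position $\pos(x):=i$ and a label. From now on, stacks consist of cells, and scans inspect only their labels. \emph{Step $k$} is a scan from $s_{w(k)}$ that records the label $Y$ it pushes as the cell $(k,Y)$.

\begin{definition}
For a cell $x$ and $j\geq\pos(x)$, the \emph{segment} $S(x,j)$ is the stack obtained from the one-cell stack $x$ by the steps $\pos(x)+1,\dots,j$. It is undefined if one of these steps underflows.
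\end{definition}

The positions in a segment increase strictly from $\pos(x)$ at the bottom to $j$ at the top. The next definition lets a second interval consume a segment.

\begin{definition}
For $k\le \ell$ and $q\in Q$, the \emph{run} $(k,q,\ell)$ performs step $k$ with the start state $q$ in place of $s_{w(k)}$, followed by the steps $k+1,\dots,\ell$. A tuple $(x,j,k,q,\ell)$ is \emph{admissible} if $\pos(x)\le j\le k\le\ell$ and $S(x,j)$ is defined. For such a tuple, apply the run $(k,q,\ell)$ to $S(x,j)$.
\begin{itemize}
\item If it underflows during step $k_1$ in state $q_1$, then $T(x,j,k,q,\ell):=\exit(k_1,q_1)$.
\item Otherwise $T(x,j,k,q,\ell):=\keep(j_1,y)$. Here $j_1$ is the position of the highest cell of $S(x,j)$ that is never popped, and $y$ is the cell directly above it in the final stack.
\end{itemize}
\end{definition}

The cell $y$ exists because the last step pushes a cell, and it satisfies $k\le\pos(y)\le\ell$. The value of $T$ depends on $w$ only through the letters in the two disjoint intervals $(\pos(x),j]$ and $(k,\ell]$.

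\begin{example}
Suppose that $s_a$ always pushes $A$. Suppose that $s_b$ pops all topmost labels $B$, and then pops one $A$ and enters a state $p$ that always pushes $B$. Ignoring empty positions, let the positions $1,\dots,5$ carry $aaabb$. Then $S((1,A),3)=(1,A)(2,A)(3,A)$, and the run $(4,s_b,5)$ turns this stack into $(1,A)(5,B)$. Hence
\[
T((1,A),3,4,s_b,5)=\keep(1,(5,B)),\qquad T((2,A),3,4,s_b,5)=\exit(5,p).
\]
The first value locates a cut in the left interval, and the second locates a cut in the right interval.
\end{example}

Like the factors of a word, the pieces of a segment are determined by their two ends.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item[(a)] If $S(x,j)=c_1\cdots c_t$ and $r\in[t]$, then $S(x,\pos(c_r))=c_1\cdots c_r$ and $S(c_r,j)=c_r\cdots c_t$.
\item[(b)] If $T(x,j,k,q,\ell)=\keep(j_1,y)$, then the run ends with the stack $S(x,j_1)\,S(y,\ell)$.
\end{enumerate}
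\end{lemma}

\begin{proof}
As long as a cell remains on the stack, the cells below it are neither inspected nor changed. In (a), the cell $c_r$ is on top immediately before step $\pos(c_r)+1$, and it is not popped up to step $j$. So the stack at that moment is $c_1\cdots c_r$, and the later steps act as they would on the one-cell stack $c_r$.

In (b), the surviving part of $S(x,j)$ is $S(x,j_1)$ by (a). The cell $y$ is never popped after it has been pushed, and all later steps use their ordinary start states. Hence the part from $y$ upwards is $S(y,\ell)$.
\end{proof}

The following lemma is the core of the construction.

\begin{lemma}\label{lem:update}
Let $w'$ be obtained from $w$ by writing $a\in\Sigma\cup\{\eps\}$ at position $u$. Let $(x,j,k,q,\ell)$ be admissible for $w'$, and let $V:=T'(x,j,k,q,\ell)$.
\begin{description}
\item[Case 1: $u\notin(\pos(x),j{]}\cup(k,\ell{]}$.] Then $V=T(x,j,k,q,\ell)$.
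\item[Case 2: $\pos(x)<u\le j$.] Then $T(x,u-1,u,s_a,j)$ has the form $\keep(j_1,y)$. With $U:=T(y,j,k,q,\ell)$,
\[
V=\begin{cases}T(x,j_1,k_1,q_1,\ell)&\text{if }U=\exit(k_1,q_1),\\ U&\text{otherwise.}\end{cases}
\]
\item[Case 3: $k<u\le\ell$.] If $T(x,j,k,q,u-1)$ is an $\exit$ value, then $V$ equals it. Otherwise let it be $\keep(j_1,y)$. With $U:=T(y,u-1,u,s_a,\ell)$,
\[
V=\begin{cases}T(x,j_1,k_1,q_1,\ell)&\text{if }U=\exit(k_1,q_1),\\ \keep(j_1,y)&\text{otherwise.}\end{cases}
\]
\end{description}
All tuples at which $T$ is evaluated here are admissible for $w$.
\end{lemma}

\begin{proof}
In Case 1, neither the segment nor the run reads position $u$.

In Case 2, the segment $S'(x,j)$ is defined. Hence so is $S'(x,u-1)=S(x,u-1)$. The steps $u,\dots,j$ of $w'$ are exactly the run $(u,s_a,j)$ of $w$, so this run does not underflow. By Lemma~\ref{lem:pieces}(b),
\[
S'(x,j)=S(x,j_1)\,S(y,j),\qquad j_1<u\le\pos(y).
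\]
Since $u\le k$, the run $(k,q,\ell)$ is the same for $w$ and $w'$. Until it pops $y$, it acts on this stack as it does on $S(y,j)$. If it never pops $y$, then the highest surviving cell and the cell above it are the ones given by $U$. If it pops $y$ in step $k_1$ and enters $q_1$, then the rest of it is the run $(k_1,q_1,\ell)$ on $S(x,j_1)$.

In Case 3, we have $S'(x,j)=S(x,j)$, and the runs for $w$ and $w'$ agree up to step $u-1$. If there is no underflow by then, Lemma~\ref{lem:pieces}(b) shows that the stack is $S(x,j_1)\,S(y,u-1)$. The remaining steps for $w'$ form the run $(u,s_a,\ell)$ of $w$. If this run never pops $y$, then the highest surviving cell of $S(x,j)$ is still at position $j_1$, and $y$ is still above it. If it pops $y$ in step $k_1$ and enters $q_1$, then the rest of it is the run $(k_1,q_1,\ell)$ on $S(x,j_1)$.

Every segment used above was shown to be defined. The required order of the positions follows from $j_1\le j\le k\le k_1\le\ell$ and the bounds on $u$.
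\end{proof}

Each new entry thus takes at most three lookups. The first lookup supplies the cut that a first-order program would guess.

\begin{theorem}\label{thm:main}
Every deterministic context-free language can be maintained in \dynqf, with auxiliary symbols of arity at most four.
\end{theorem}

\begin{proof}
Take a scanning automaton from Lemma~\ref{lem:normal}. An argument of $T$ consists of four positions and a bounded amount of further data. A value consists of at most two positions and a bounded amount of further data. We treat the further data as tags. So $T$ is stored in finitely many $4$-ary functions and relations. The invariant is that the stored value is correct on all admissible tuples; it may be arbitrary on the others.

For the empty word and $x=(i,X)$, we have $S(x,j)=x\,(i+1,\square)\cdots(j,\square)$. Therefore
\begin{equation}\label{eq:init}
T(x,j,k,q,\ell)=\begin{cases}
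\keep(j,(k,\square))&\text{if }q=s_\eps,\\
\keep(i,(k,\delta(q,X)))&\text{if }q\neq s_\eps\text{ and }\delta(q,X)\in\Gamma,\\
\exit(k,\delta(q,X))&\text{otherwise.}
\end{cases}
\end{equation}
These initial values are given by terms.

The rule of Lemma~\ref{lem:update} uses comparisons of positions, the positions $u$ and $u-1$, tests of tags, and at most three nested lookups. It can therefore be written with $\mathsf{ite}$ terms and quantifier-free formulas. On admissible tuples it consults only admissible tuples, so it preserves the invariant.

Finally, by the definition of recognition,
\begin{equation}\label{eq:member}
w(i+1)\cdots w(j)\in L\iff T((i,X_0),j,j,s_\$,j)=\exit(j,p)\text{ for some }p\in F.
\end{equation}
The update formula for $\mathsf{ACC}$ tests this condition for $T'$ with $i=0$ and $j=N$.
\end{proof}

This program updates $O(n^4)$ entries. We can store far fewer, because Lemma~\ref{lem:update} also holds when $a=w(u)$. It then expresses an entry of $T$ through entries for shorter intervals. We call this \emph{cutting at $u$}.

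Fix a constant $d\geq1$. Pad the word with empty positions so that $N=B^d-1$ for an integer $B=O(n^{1/d})$. A \emph{block of level $r$} is an interval $[tB^r,(t+1)B^r-1]$. The set $\Mk(i)$ of \emph{marks} of a position $i$ contains, for each $r\in[d]$, the last positions of all blocks of level $r-1$ inside the block of level $r$ that contains $i$. Thus $i\in\Mk(i)$ and $|\Mk(i)|\le dB$.

If $S(x,b)$ is defined and $\pos(x)\le e\le b$, let $J(x,b,e)$ be the largest position of a cell of $S(x,b)$ that is at most $e$. We store $w$ and the following values, whenever their arguments are defined and admissible:
\begin{enumerate}
\item[(I)] $T(x,b,b+1,s_{w(b+1)},j)$ for $b\in\Mk(\pos(x))$, indexed by $(x,b,j)$;
\item[(II)] $T(x,J(x,b,e),k,q,\ell)$ for $b,e\in\Mk(\pos(x))$ and $\ell\in\Mk(k)$, indexed by $(x,b,e,k,q,\ell)$.
\end{enumerate}
There are $O(n^2B^3)$ indices.

\begin{lemma}\label{lem:sparse}
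From the stored values, $T$ can be evaluated on any admissible tuple in constant sequential time.
\end{lemma}

The proof, given in the appendix, cuts at block boundaries. One cut of the left interval leaves a bottom part whose top cell may be anywhere. After a second cut, the top cell is determined by $x$ and the two boundaries, which is the reason for the form of (II).

In the next theorem, processors have unit-cost arithmetic on $O(\log n)$-bit integers. A \emph{CROW PRAM} allows concurrent reads, but each memory location can be written by only one fixed processor.

\begin{theorem}\label{thm:work}
Let $L$ be deterministic context-free and let $\gamma>0$. On a CROW PRAM, $L$ can be maintained in constant time with $O(n^{2+\gamma})$ work per update. Membership of any given factor in $L$ can be tested in constant sequential time.
\end{theorem}

\begin{proof}
Choose $d\ge3/\gamma$ and assign one processor to each index. By Lemmas~\ref{lem:update} and~\ref{lem:sparse}, a processor can evaluate $T'$ on any admissible tuple in constant time from the old memory. Let $i=\pos(x)$. The processor needs two further facts.
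\begin{itemize}
\item $S'(x,b)$ is defined if and only if $b=i$, or $b>i$ and $T'(x,i,i+1,s_{w'(i+1)},b)$ is a $\keep$ value.
\item $J'(x,b,b)=b$. For $e<b$, the position $J'(x,b,e)$ is the first component of $T'(x,e,e+1,s_{w'(e+1)},b)$.
\end{itemize}
So it can check whether its index is in use and, if so, compute its new value. All processors write after all have finished reading. The memory is initialized in the same way from~\eqref{eq:init}. Factors are tested with~\eqref{eq:member} and Lemma~\ref{lem:sparse}.
\end{proof}

The model of~\cite{sst} also allows a new position to be inserted between two old ones. Within a fixed capacity $n$, this has the same cost. Indeed, let $u$ be the new position. No lookup in Lemma~\ref{lem:update} reads position $u$, so each of its two intervals either ends before $u$ or starts at or after $u$. We shift intervals of the second kind one place to the left, evaluate the old table, and shift the answer back. The shift preserves the condition $j\le k$.

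\section{Functions in \dynqf\ and \dynsucc}\label{sec:fun}

The functions in Theorem~\ref{thm:main} serve to locate cuts. We now show that Dyck languages need no stored functions, while other deterministic context-free languages need functions of arity at least two.

The Dyck language $D_m$ consists of the well-bracketed words over $m$ types of brackets. Let $\tau(a)\in[m]$ be the type of the bracket $a$, and let $\tau(\eps):=0$. The \emph{height} $h(p)\in[-n,n]$ is the number of opening brackets minus the number of closing brackets in $w(1)\cdots w(p)$. For $p\le r$, let $\mu(p,r)$ be the minimum of $h$ on $[p,r]$. In particular, $h(p)=\mu(p,p)$.

\begin{definition}
For each position $p$, define $A_p,B_p\colon\mathbb Z\to\{0,\dots,m\}$ as follows.
\begin{itemize}
\item For $\mu(0,p)<\theta\le h(p)$, let $A_p(\theta):=\tau(w(r))$, where $r\le p$ is the last position with $h(r-1)=\theta-1$ and $h(r)=\theta$.
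\item For $\mu(p,N)<\theta\le h(p)$, let $B_p(\theta):=\tau(w(r))$, where $r>p$ is the first position with $h(r-1)=\theta$ and $h(r)=\theta-1$.
\end{itemize}
All other values are $0$. A \emph{profile} is one of these functions or a constant function with value in $\{0,\dots,m\}$.
\end{definition}

Thus $A_p$ lists, by height, the unmatched opening brackets of the prefix that ends at $p$. Likewise, $B_p$ lists the unmatched closing brackets of the remaining suffix. After an update, each profile consists of at most three pieces of old profiles.

\begin{lemma}\label{lem:profiles}
Suppose that $a$ is written at $u$, and let $c:=h'(u)-h(u)\in[-2,2]$. For $p\ge u$, we have $B'_p(\theta)=B_p(\theta-c)$ and
\[
A'_p(\theta)=\begin{cases}A_p(\theta-c)&\text{if }\theta>\nu,\\ \tau(a)&\text{if }\eta<\theta\le\nu,\\ A_{u-1}(\theta)&\text{otherwise,}\end{cases}
\qquad\text{where }\nu=\mu(u,p)+c,\ \eta=h(u-1).
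\]
For $p<u$, we have $A'_p=A_p$ and
\[
B'_p(\theta)=\begin{cases}B_p(\theta)&\text{if }\theta>\nu,\\ \tau(a)&\text{if }\eta<\theta\le\nu,\\ B_u(\theta-c)&\text{otherwise,}\end{cases}
\qquad\text{where }\nu=\mu(p,u-1),\ \eta=h(u)+c.
\]
\end{lemma}

\begin{proof}
Heights before $u$ are unchanged, and heights from $u$ on increase by $c$. This gives the two equations that have no case distinction.

Consider $A'_p$ for $p\ge u$, and note that $\nu$ is the minimum of $h'$ on $[u,p]$. If $\theta>h'(p)$, both sides are $0$. If $\nu<\theta\le h'(p)$, the last rise of $h'$ to $\theta$ lies in $(u,p]$, and it is also the last rise of $h$ to $\theta-c$.

If $\theta\le\nu$, then $h'$ does not rise to $\theta$ in $(u,p]$. It does so at $u$ exactly if $\theta>h(u-1)$, which gives the second line. In the remaining case, $h'\ge\theta$ throughout $[u-1,p]$, so $A'_p(\theta)=A_{u-1}(\theta)$. The proof for $B'_p$ is the mirror image.
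\end{proof}

A program without functions cannot reach the positions at which these pieces meet. However, the \emph{heights} at which they meet are interval minima plus an offset. The minimum on an interval is the smaller of the minima on its two parts, so descriptions of this form do not grow under updates.

\begin{theorem}\label{thm:dyck}
For every $m\geq 1$, the language $D_m$ can be maintained in \dynsucc.
\end{theorem}

\begin{proof}
\emph{Counters.}
We represent the residues modulo $8n$ as tagged elements. For $t\in\mathbb Z_4$ and $v\in[n]$, let $(t,+,v)$ stand for $2nt+v-1$, and let $(t,-,v)$ stand for $2nt-v$. Each residue has exactly one representation, and $0$ is $(0,+,\mathsf{min})$.

To add $1$ to $(t,+,v)$, apply $\mathsf{succ}$ to $v$, or pass to $(t+1,-,v)$ if $\mathsf{succ}(v)=v$. To add $1$ to $(t,-,v)$, apply $\mathsf{pre}$ to $v$, or pass to $(t,+,v)$ if $\mathsf{pre}(v)=v$. The maps $z\mapsto-1-z$ and $z\mapsto z+4n$ change only the tag. Hence a quantifier-free formula can negate a counter, add $4n$ to it, and add any fixed integer to it.

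We identify the residues with the integers in $(-4n,4n]$ and regard profiles as functions on residues. Lemma~\ref{lem:profiles} remains valid, because $A_p$ and $B_p$ vanish outside $[-n,n]$ and $|c|\le2$. For residues $\alpha,\beta$, the \emph{arc} $(\alpha,\beta]$ consists of $\alpha+1,\alpha+2,\dots,\beta$ in cyclic order. It is empty if $\alpha=\beta$.

\smallskip
\emph{Relations.}
A \emph{name} is a triple $(p,r,z)$ of positions $p\le r$ and a counter $z$. It denotes the residue $\mu(p,r)+z$. We maintain the following relations for all names $\alpha,\beta,\xi$, profiles $G,H$, counters $z$, and positions $p\le r$.
\begin{itemize}
\item $\Cyc(\alpha,\xi,\beta)$ holds if $\xi\in(\alpha,\beta]$.
\item $\Eq(G,H,z,\alpha,\beta)$ holds if $G(\theta)=H(\theta+z)$ for all $\theta\in(\alpha,\beta]$.
\item $\OK(p,r)$ holds if all matching pairs of brackets inside $(p,r]$ have equal types. Here brackets are matched without regard to their types.
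\end{itemize}
A profile is specified by a tag and at most one position, so these relations have fixed arity. The relation $\Cyc$ decides equality, since $\alpha=\beta$ if and only if $\Cyc(\alpha,\beta,\beta)$ fails. With the name $\omega:=(0,0,4n)$, it also compares heights: $\alpha\le\beta$ if and only if $\Cyc(\omega,\alpha,\beta)$.

For the empty word, every name denotes its own counter, all profiles are constant, and $\OK$ always holds. So the initial relations are quantifier-free definable from the order.

\smallskip
\emph{Updating $\Cyc$.}
The constant $c$ is determined by the old and the new letter at $u$. After the update, the name $(p,r,z)$ denotes what the following name denoted before:
\begin{itemize}
\item $(p,r,z)$, if $r<u$;
\item $(p,r,z+c)$, if $u\le p$;
\item $(p,u-1,z)$, if $p<u\le r$ and $\mu(p,u-1)\le\mu(u,r)+c$;
\item $(u,r,z+c)$, otherwise.
\end{itemize}
The comparison in the third case is decided by the old relation $\Cyc$. We obtain $\Cyc'$ by translating its three arguments in this way.

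\smallskip
\emph{Updating $\Eq$.}
Let $G',H'$ be new profiles, and translate $\alpha,\beta$ into old names. By Lemma~\ref{lem:profiles}, $G'$ has at most three break points $\omega,\nu,\eta$. On each arc between consecutive break points, it is an old profile shifted by $0$ or $c$. These break points have old names with counter $0$, $c$, or $4n$. The function $\theta\mapsto H'(\theta+z)$ has the break points of $H'$ minus $z$. These have old names with counter $-z$, $c-z$, or $4n-z$.

The old relation $\Cyc$ determines the cyclic order of $\alpha$, $\beta$, and these at most six break points, including all equalities. We distinguish the finitely many possible orders. In each of them, the break points divide $(\alpha,\beta]$ into at most seven arcs $(\alpha_t,\beta_t]$ with named ends. On the $t$-th arc,
\[
G'(\theta)=G_t(\theta-e_t)\qquad\text{and}\qquad H'(\theta+z)=H_t(\theta+z-f_t),
\]
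where the old profiles $G_t,H_t$ and the constants $e_t,f_t\in\{0,c\}$ are fixed by the case. The new value of $\Eq$ is then
\[
\bigwedge_t\Eq(G_t,\ H_t,\ z+e_t-f_t,\ \alpha_t-e_t,\ \beta_t-e_t).
\]

\emph{Updating $\OK$.}
If $u\notin(p,r]$, nothing changes. Otherwise, every matching pair $i<j$ of $w'$ in $(p,r]$ lies inside $(p,u-1]$, lies inside $(u,r]$, or satisfies $i\le v<j$ for some $v\in\{u-1,u\}$. For a fixed $v$, the pairs of the last kind correspond to the heights
\[
\theta\in\bigl(\max\{\mu'(p,v),\mu'(v,r)\},\ h'(v)\bigr],
\]
and their types are $A'_v(\theta)$ and $B'_v(\theta)$. So $\OK'(p,r)$ is the conjunction of $\OK(p,u-1)$, $\OK(u,r)$, and two instances of $\Eq'$, in which the maxima are selected with $\Cyc'$. We substitute the update formulas that we have just constructed for $\Eq'$ and $\Cyc'$.

Finally, $w'\in D_m$ if and only if $\OK'(0,N)$ holds and $h'(0)=\mu'(0,N)=h'(N)$. This is expressed in the same way.
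\end{proof}

Theorem~\ref{thm:dyck} does not extend to all deterministic context-free languages. Consider
\[
L_{\mathsf{sum}}:=\{\mathtt a^{y_1}\mathtt c\,\mathtt a^{x_1}\#\cdots\mathtt a^{y_t}\mathtt c\,\mathtt a^{x_t}\#\,\mathtt b^{x_1+\dots+x_t}\mid t\ge1,\ x_i,y_i\ge0\}.
\]
A deterministic one-counter automaton accepts this language by counting the letters $\mathtt a$ between each $\mathtt c$ and the next $\#$. So $L_{\mathsf{sum}}$ is in \dynqf\ by Theorem~\ref{thm:main}.

We use the following case of Gallai's theorem; see~\cite{grs}. For all $k,C\ge1$, there is an $R$ such that every coloring of $[R]^k$ with $C$ colors has a monochromatic set $\{z,z+\lambda e_1,\dots,z+\lambda e_k\}$ with $\lambda\geq1$. Here $e_1,\dots,e_k$ are the unit vectors.

\begin{theorem}\label{thm:lower}
No quantifier-free dynamic program whose functions have arity at most one maintains $L_{\mathsf{sum}}$, even if its relations and functions are initialized arbitrarily. In particular, $L_{\mathsf{sum}}$ is not in \dynsucc.
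\end{theorem}

\begin{proof}
Assume that there is such a program. Let $k\ge2$ bound the arity of its relations, and let $t:=k+1$. Consider the updates $\mathsf{ins}_{\mathtt c}(v_1),\dots,\mathsf{ins}_{\mathtt c}(v_t)$. By substituting the update formulas and terms into each other, we obtain a quantifier-free formula $\psi(v_1,\dots,v_t)$ that expresses the final value of $\mathsf{ACC}$ in terms of the state before these updates. It does not depend on $n$.

Eliminate $\mathsf{ite}$ from $\psi$ by case distinctions. Every term then contains at most one variable, so every atom omits at least one of $v_1,\dots,v_t$. Let $r$ be the number of atoms. Take $R$ from Gallai's theorem for $k$ and $2^r$ colors, and let $Z:=kR$.

On a sufficiently large domain, build the word $(\mathtt a^Z\#)^t\mathtt b^Z$ with one empty element before the first, between any two, and after the last $\mathtt a$ of each block. Fix the resulting state of the program. For $x\in[0,Z]^t$, let $v_i$ be the empty element of block $i$ that is followed by exactly $x_i$ letters $\mathtt a$ in that block. Under this assignment, $\psi$ holds if and only if $x_1+\dots+x_t=Z$.

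Color $z\in[R]^k$ by the truth values of all atoms at the point $(z_1,\dots,z_k,Z-\sum_iz_i)$. Gallai's theorem yields $\lambda\ge1$ and points $x^0$ and $x^i=x^0+\lambda e_i-\lambda e_t$, for $i\in[k]$, that have coordinate sum $Z$ and agree on all atoms. Let $y:=x^0-\lambda e_t$. Its last coordinate equals that of $x^1$, so $y\in[0,Z]^t$.

An atom that omits $v_t$ has the same value at $y$ as at $x^0$. An atom that omits $v_i$ with $i\le k$ has the same value at $y$ as at $x^i$, and hence as at $x^0$. Thus $\psi$ holds at $y$. This is a contradiction, since the coordinates of $y$ sum to $Z-\lambda$.
\end{proof}

\section{Conclusions}\label{sec:conc}

The cutting technique behind the equal substring relation of~\cite{ft} extends to the stack of a deterministic pushdown automaton, and there it needs no quantifiers. This places all deterministic context-free languages in \dynqf\ and lowers the work of maintaining them in constant time to $O(n^{2+\gamma})$.

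The function arity that this class requires lies between two and four, and we do not know its exact value. We also do not know whether subquadratic work is possible.

Our update rule relies on the fact that a segment and a run determine their cut, whatever the rest of the input is. For an unambiguous grammar, the right cut may depend on the rest of the input, so the argument does not apply. It remains open whether all unambiguous context-free languages are in \dynqf, and whether any context-free language lies outside it.

\appendix
\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:normal}}

\begin{proof}
Let $\mathcal A$ be a deterministic pushdown automaton for $L$, with initial state $p_0$ and initial stack symbol $Z_0$. Put a new symbol $\bot$ below $Z_0$, and add a non-accepting state $\mathsf{dead}$. Neither has any transitions.

\smallskip
\emph{Part 1 (summarizing the $\eps$-moves).}
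For a state $p$ and a stack symbol $Z$, consider the maximal sequence of $\eps$-moves that starts in state $p$ with the stack $Z$. Call $(p,Z)$ \emph{popping} if this sequence empties the stack. Call it \emph{good} if the sequence visits an accepting state, possibly $p$ itself.

For a non-popping pair and $a\in\Sigma$, let $\mathsf{move}(p,Z,a)$ consist of the state and the stack word that result from these $\eps$-moves followed by a move that reads $a$. If the $\eps$-moves do not terminate, or if $a$ cannot be read, let $\mathsf{move}(p,Z,a):=(\mathsf{dead},Z)$. Let $K\ge2$ bound the lengths of all these stack words.

The \emph{popping loop} repeats the following as long as the current state and the top symbol form a popping pair: it removes the symbol and enters the state in which the $\eps$-moves end. On a complete stack, it stops at $\bot$ at the latest. The automaton $\mathcal A$ processes a letter by running the popping loop and then applying $\mathsf{move}$ to the top symbol. It accepts if and only if the popping loop after the last letter meets a good pair, where the pair at which the loop stops is included.

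\smallskip
\emph{Part 2 (the scanning automaton).}
The non-blank labels are the triples $(p,\alpha,r)$, where $p$ is a state of $\mathcal A$, $\alpha$ is a stack word of length at most $K$, and $0\le r\le K$. Write $\alpha^{-r}$ for $\alpha$ without its top $r$ symbols; this is $\eps$ if $r\ge|\alpha|$. The labels $(p_1,\alpha_1,r_1)\cdots(p_t,\alpha_t,r_t)$, followed by any number of blanks, represent the configuration with state $p_t$ and stack
\[
\alpha_1^{-r_2}\,\alpha_2^{-r_3}\cdots\alpha_{t-1}^{-r_t}\,\alpha_t .
\]
Let $X_0:=(p_0,\bot Z_0,0)$.

The states are the start states $s_a$, two states $\mathsf{yes}$ and $\mathsf{no}$, and the triples $\langle a,p,r\rangle$ with $a\in\Sigma\cup\{\$\}$ and $0\le r\le K$. The transitions of $s_\eps$ and those on $\square$ are prescribed by the definition. The states $\mathsf{yes}$ and $\mathsf{no}$ pop every label and do not change, and $F:=\{\mathsf{yes}\}$. For $a\neq\eps$, the state $s_a$ acts on a label $(p,\alpha,r)$ as $\langle a,p,0\rangle$ does.

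In state $\langle a,p,r\rangle$ on the label $(\hat p,\alpha,\hat r)$, run the popping loop from $p$ on the word $\alpha^{-r}$. The first of the following rules that applies defines $\delta$.
\begin{enumerate}
\item If $a=\$$ and the loop meets a good pair, pop and enter $\mathsf{yes}$.
\item If the loop exhausts the word and ends in state $p'$, pop and enter $\langle a,p',\hat r\rangle$.
\item If $a=\$$, pop and enter $\mathsf{no}$.
\item Otherwise the loop removes some number $g$ of symbols and stops at a pair $(p',Z)$. Push $(p'',\beta,r+g+1)$, where $(p'',\beta)=\mathsf{move}(p',Z,a)$.
\end{enumerate}
In the last rule, $r+g+1\le|\alpha|\le K$, so the pushed triple is a label.

A scan from $s_\eps$ does not change the represented configuration. For $a\in\Sigma$, a scan from $s_a$ removes the blanks and runs the popping loop on the represented stack, one label at a time. It then records the effect of $\mathsf{move}$. It does not underflow, because the represented stack always contains $\bot$. By induction, the labels always represent the configuration from Part 1. The scan from $s_\$$ enters $\mathsf{yes}$ if $\mathcal A$ accepts and $\mathsf{no}$ otherwise, and then empties the stack.
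\end{proof}

\subsection{Proof of Lemma~\ref{lem:sparse}}

The \emph{level} of an interval $[i,j]$ is the least level of a block that contains it. We first record two properties of marks.

\begin{lemma}\label{lem:marks}
\begin{enumerate}
\item[(a)] Let $[i,j]$ have level $r\ge1$, and let $b+1$ be the first position of the block of level $r-1$ that contains $j$. Then $i\le b<j$ and $b\in\Mk(i)$.
\item[(b)] If $\ell\in\Mk(k)$ and $k\le k_1\le\ell$, then $\ell\in\Mk(k_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the positions $i$ and $j$ lie in different blocks of level $r-1$, so $i\le b<j$. Hence $b$ ends a block of level $r-1$ inside their common block of level $r$. For (b), every block that contains $k$ and $\ell$ also contains $k_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $(x,j,k,q,\ell)$ be admissible, and let $i:=\pos(x)$.

\smallskip
\emph{Part 1 (tuples with $\ell\in\Mk(k)$).}
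We use recursion on the level $r$ of $[i,j]$. If $r=0$, then $j=i=J(x,i,i)$, and the value is stored under (II).

For $r\ge1$, take $b$ from Lemma~\ref{lem:marks}(a) and cut at $b+1$, using Case 2 of Lemma~\ref{lem:update}. The first lookup is stored under (I); let its value be $\keep(j_1,y)$. The second lookup has the left interval $[\pos(y),j]\subseteq[b+1,j]$, whose level is less than $r$. The third lookup, if it is needed, is $T(x,j_1,k_1,q_1,\ell)$. By Lemma~\ref{lem:marks}(b), we have $\ell\in\Mk(k_1)$. If the level of $[i,j_1]$ is less than $r$, we evaluate this lookup recursively.

Otherwise $[i,j_1]$ has level $r$. Apply Lemma~\ref{lem:marks}(a) to it, obtaining $e\in\Mk(i)$ with $i\le e<j_1\le b$, and cut the third lookup at $e+1$. Again, the first lookup is stored under (I); let its value be $\keep(j_2,y_2)$. Again, the second lookup has a left interval of level less than $r$. The last lookup has the form $T(x,j_2,k_2,q_2,\ell)$ with $\ell\in\Mk(k_2)$. By Lemma~\ref{lem:pieces},
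\[
S(x,j_1)=S(x,j_2)\,S(y_2,j_1),\qquad j_2\le e<\pos(y_2),
\]
and $S(x,j_1)$ is a bottom part of $S(x,b)$. Hence $j_2=J(x,b,e)$, and the last lookup is stored under (II).

In total, we read at most three stored values and make at most two recursive calls of lower level.

\smallskip
\emph{Part 2 (arbitrary tuples).}
We use recursion on the level $r$ of $[k,\ell]$. If $r=0$, then $\ell=k\in\Mk(k)$, and Part 1 applies. Otherwise, take $b$ from Lemma~\ref{lem:marks}(a) for $[k,\ell]$ and cut at $b+1$, using Case 3 of Lemma~\ref{lem:update}. The first lookup has the right interval $[k,b]$ with $b\in\Mk(k)$, so Part 1 evaluates it. The other lookups, of which there are at most two, have right intervals inside $[b+1,\ell]$. Their level is less than $r$.

Both recursions have depth at most $d$. The evaluation therefore takes $O(4^d)$ steps, which is constant for fixed $d$.
\end{proof}

\end{document}
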